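\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short proof of the WED principle]
{A Short Proof of the Weighted Energy-Dissipation Principle for
Semilinear Gradient Flows with State-Dependent Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Akagi,
Stefanelli, and Voso on the Weighted Energy-Dissipation approximation
of semilinear gradient flows with state-dependent dissipation. The
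functional is neither regularized nor penalized. The key energy
inequality follows by comparing a minimizer with its own delay, in
the time variable that turns the exponential weight into Lebesgue
measure. The proof applies to all global minimizers at once and needs
only a $C^1$ dissipation potential.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the doubly nonlinear Cauchy problem
\begin{equation}\label{eq:flow}
\d_2\psi(u,\dot u)+Au+\partial\phi^2(u)\ni0\quad\text{in }H,\
\text{a.e. in }(0,T),\qquad u(0)=u_0,
\end{equation}
in a Hilbert space $H$. The {\it dissipation} $\psi(u,v)$ depends on
the state $u$ and is convex in the rate $v$, and $\d_1\psi$,
$\d_2\psi$ are its partial differentials. The {\it energy}
$\phi(u)=\langle Au,u\rangle/2+\phi^2(u)$ is the sum of a coercive
quadratic form on a compactly embedded space $X\subset H$ and a
convex, possibly nonsmooth term.

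For $\eps>0$, the {\it Weighted Energy-Dissipation} (WED) functional
of \eqref{eq:flow} is
\begin{equation*}
W^\eps(u)=\int_0^Te^{-t/\eps}\big(\eps\psi(u,\dot u)+\phi(u)\big)\,\d t
\end{equation*}
on the set
\[
K(u_0)=\{u\in W^{1,1}(0,T;H)\,:\,u(0)=u_0,\ \
\phi(u),\,\psi(u,\dot u)\in L^1(0,T)\},
\]
and $W^\eps=\infty$ on the rest of $L^2(0,T;H)$. Akagi, Stefanelli,
and Voso \cite[Thm.~2.4]{ASV} proved that
\begin{enumerate}[(i)]
\item $W^\eps$ attains its minimum,
\item every minimizer is a strong solution of the Euler--Lagrange
problem,
\item along subsequences, minimizers tend to a solution of
\eqref{eq:flow} in the {\it causal limit} $\eps\to0$.
\end{enumerate}

The heart of the matter is the energy inequality
\begin{equation}\label{eq:energy}
\int_0^T\big(\d_2\psi(u,\dot u),\dot u\big)\,\d t+\phi(u(T))\le\phi(u_0)
\end{equation}
for minimizers $u$ of $W^\eps$. Formally, it results from testing the
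Euler--Lagrange equation with $\dot u$. But the terms of that equation
lie only in $L^1(0,T;H)+L^2(0,T;X^*)$, whereas $\dot u\in L^2(0,T;H)$.
To justify the test, in \cite{ASV} both parts of the energy are
replaced by Moreau--Yosida regularizations, a resolvent is inserted
into $\psi$, and the regularized minimizers are shown to belong to
$W^{2,\infty}(0,T;H)$. The regularization is then removed in seven
steps, involving Mosco convergence and an integration by parts in a
dual space. Since $W^\eps$ need not be convex, the procedure is
finally repeated for a penalized functional in order to reach every
minimizer. We know of no other proof of the theorem.

We show that none of these steps is needed. In the variable
$\tau=\eps(1-e^{-t/\eps})$ the weight disappears. Delay a minimizer by
$h$ in this variable, letting it rest at $u_0$ in the meantime. To
first order in $h$, the wait costs $h\phi(u_0)$, the lost final piece
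saves at least $h\phi(u(T))$, and the slower motion in between saves
$h$ times the integral in \eqref{eq:energy}. Fatou's lemma turns this
into a proof of \eqref{eq:energy}, see Lemma~\ref{lem:delay}. With no
test by $\dot u$ left to justify, the Euler--Lagrange equation can be
derived directly from $W^\eps$. As a by-product, the second
derivatives of $\psi$ and four of the seven inequalities imposed on
$\psi$ in \cite{ASV} are no longer required.

Let us place the argument in the literature. The WED method goes back
to Ilmanen \cite{Ilmanen}. It was developed for gradient flows in
\cite{MS} and for doubly nonlinear equations in \cite{AS}; see
\cite{survey} for a survey. The idea of estimating minimizers by
reparametrizing time, that is, by {\it inner variations}, is not ours.
It was used by Serra and Tilli \cite{ST} for wave equations, and by
Rossi, Savar\'e, Segatti, and Stefanelli \cite{RSSS} and Gobbino and
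Quattrocchi \cite{GQ} for gradient flows in metric spaces. Matthes and
Pazukhina \cite{MP} apply it to fourth-order equations with a
state-dependent mobility. Energy identities for WED minimizers also
appear in the recent work \cite{CKR} on integral currents.

Closest to Lemma~\ref{lem:delay} are the estimates in
\cite{GQ,MP,RSSS}, where $T=\infty$ and the dissipation is quadratic
in the rate. In that approach, general inner variations give a
differential identity for an auxiliary energy, whose boundary values
are then determined by a separate argument, see \cite[Sec.~4]{GQ}. The
delay is one particular, one-sided inner variation. Its advantage is
that it yields \eqref{eq:energy}, with both endpoint terms, from a
single comparison. Our other tools are classical. In particular, we
identify the limit of $\d_2\psi(u_\eps,\dot u_\eps)$ through the same
$\limsup$ inequality as in \cite[Sec.~4]{ASV}, a standard device for
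doubly nonlinear equations \cite{CV}, followed by Minty's
monotonicity argument \cite{Minty}.

Section~\ref{sec:main} contains the setting and the statement. Parts
(i) and (ii) are proved in Section~\ref{sec:EL}, and part (iii) in
Section~\ref{sec:causal}. Section~\ref{sec:app} revisits the nonlocal
example of \cite{ASV}.

\section{Main result}\label{sec:main}

\subsection{Notation}

Let $T\in(0,\infty)$ and let $X\subset H\subset X^*$ be a triplet of
real separable Hilbert spaces, with $X\subset H$ dense and compact. We
write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the
norm of $H$, $\langle\cdot,\cdot\rangle$ for the pairing of $X^*$ with
$X$, and $\partial$ for the convex subdifferential in $H$. Set
\begin{gather*}
\cH=L^2(0,T;H),\qquad \cU=H^1(0,T;H)\cap L^2(0,T;X),\\
\cV=\{v\in\cU\,:\,v(0)=0\}.
\end{gather*}
Since $\cV$ contains $C_c^\infty(0,T;X)$, it is dense in $L^2(0,T;X)$
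and in $\cH$.

\subsection{Preliminaries}

We use a special case of the Aubin--Lions--Simon theorem \cite{Simon}
and one half of the chain rule of Brezis \cite[Lemme~3.3]{Brezis}.
Their short proofs are included.

\begin{lemma}[Compactness]\label{lem:compact}
The embedding $\cU\subset C([0,T];H)$ is compact.
\end{lemma}

\begin{proof}
The functions $u$ of a bounded subset of $\cU$ are uniformly
$1/2$-H\"older continuous in $H$. The mean of $u$ over an interval of
length $h$ containing $t$ is within $c\sqrt h$ of $u(t)$ in $H$ and
has $X$-norm at most $c/\sqrt h$. Hence the values $u(t)$ form a
totally bounded subset of $H$, and the Arzel\`a--Ascoli theorem
applies.
\end{proof}

\begin{lemma}[Chain-rule inequality]\label{lem:chain}
Let $f:H\to[0,\infty]$ be convex and lower semicontinuous. Let
$u\in H^1(0,T;H)$ and $\xi\in\cH$ satisfy $f(u)\in L^1(0,T)$ and
$-\xi\in\partial f(u)$ a.e. Then
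$f(u(0))\le f(u(T))+\int_0^T(\xi,\dot u)\,\d t$.
\end{lemma}

\begin{proof}
We may assume $f(u(T))<\infty$. Set $u(t)=u(T)$ for $t>T$ and
integrate $f(u(t))-f(u(t+h))\le(\xi(t),u(t+h)-u(t))$ over $(0,T)$ to
obtain
\[
\frac1h\int_0^hf(u)\,\d t-f(u(T))\le
\int_0^T\Big(\xi(t),\frac{u(t+h)-u(t)}h\Big)\,\d t.
\]
As $h\downarrow0$, the difference quotients tend to $\dot u$ in $\cH$,
and the lower semicontinuity of $f$ gives the claim.
\end{proof}

\subsection{Assumptions}

\begin{itemize}
\item[\textbf{(A1)}] $\phi=\phi^1+\phi^2$ and $\phi(u_0)<\infty$.
Here $\phi^1(u)=\langle Au,u\rangle/2$ on $X$ and $\phi^1=\infty$ on
$H\setminus X$, the operator $A:X\to X^*$ is linear, bounded, and
symmetric, and $\phi^2:H\to[0,\infty]$ is convex and lower
semicontinuous. For some $c_1,c_2>0$ and $r\ge2$,
\begin{alignat}{2}
\|u\|_X^2&\le c_1(1+\phi^1(u))\qquad&&\forall u\in X,\label{a:coerc}\\
\|\eta\|^r&\le c_2(1+\phi^2(u))\qquad&&\forall u\in H,\
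\eta\in\partial\phi^2(u).\label{a:eta}
\end{alignat}
\item[\textbf{(A2)}] $\psi\in C^1(H\times H;[0,\infty))$ is convex in
its second argument and $\psi(\cdot,0)=0$. There are $c_3>0$ and, for
each $R>0$, a constant $c_R>0$ such that, for $u,v\in H$,
\begin{align}
\|v\|^2&\le c_3\psi(u,v),\label{a:psi}\\
\|\d_1\psi(u,v)\|+\|\d_2\psi(u,v)\|^2&\le c_R(1+\|v\|^2)
\quad\text{if }\|u\|\le R.\label{a:dpsi}
\end{align}
\end{itemize}

All of these hypotheses are made in \cite{ASV}. There one requires in
addition that $\psi\in C^2$, Lipschitz estimates in $u$ for
$\d_1\psi$ and $\d_2\psi$, a bound on $\d_2\d_1\psi$, and the
coercivity of $\d_2\d_2\psi$.

We draw some elementary consequences. From now on, $c$ stands for
various constants that depend on the data but not on $\eps$. By
scaling, \eqref{a:coerc} gives $\|u\|_X^2\le c_1\phi^1(u)$. Thus
$\phi^1$ is the square of an equivalent Hilbert norm on $X$. It is
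convex, and it is lower semicontinuous on $H$ because its sublevels
are weakly compact in $X$. By (A2),
\begin{equation}\label{eq:psi}
\|v\|^2/c_3\le\psi(u,v)\le(\d_2\psi(u,v),v)\le\sqrt{c_R}\,(1+\|v\|^2)
\quad\text{if }\|u\|\le R.
\end{equation}
Moreover, \eqref{a:dpsi} and dominated convergence show that, for
every $v\in\cH$,
\begin{equation}\label{eq:cont}
u_n\to u\ \text{ in }C([0,T];H)\quad\Longrightarrow\quad
\d_2\psi(u_n,v)\to\d_2\psi(u,v)\ \text{ in }\cH.
\end{equation}

\begin{lemma}[Growth of $\phi^2$]\label{lem:growth}
The functional $\phi^2$ is finite and continuous on $H$, and
\begin{equation}\label{eq:growth}
\phi^2(u)\le c(1+\|u\|^2)\quad\forall u\in H,\qquad
\|\eta\|\le c(1+\|u\|)\quad\forall\eta\in\partial\phi^2(u).
\end{equation}
\end{lemma}

\begin{proof}
If $\eta\in\partial\phi^2(u)$, then
$\phi^2(u)\le\phi^2(u_0)+\|\eta\|\|u-u_0\|$ and
$\|\eta\|^2\le1+\|\eta\|^r\le c(1+\phi^2(u))$. By Young's inequality,
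both bounds hold wherever $\partial\phi^2(u)\ne\emptyset$. For
arbitrary $u$, let $u_n$ minimize $\phi^2+n\|\cdot-u\|^2/2$. Then
$n(u-u_n)\in\partial\phi^2(u_n)$, so
$n\|u-u_n\|\le c(1+\|u\|+\|u-u_n\|)$ and $u_n\to u$. The first bound
passes to $u$ by lower semicontinuity. Finally, a convex function that
is bounded on bounded sets is continuous.
\end{proof}

It follows from \eqref{a:coerc}, \eqref{eq:psi}, and
\eqref{eq:growth} that $K(u_0)=u_0+\cV$. Also, since $\phi^2$ is
continuous and $H$ is separable, two functions $u,\eta\in\cH$ satisfy
$\eta\in\partial\phi^2(u)$ a.e. as soon as, for each fixed $z\in H$,
\begin{equation}\label{eq:local}
(\eta,z)\le\phi^2(u+z)-\phi^2(u)\quad\text{a.e. in }(0,T).
\end{equation}

\subsection{Main result}

\begin{theorem}[WED principle]\label{thm}
Assume {\rm(A1)--(A2)}.
\begin{enumerate}[{\rm(i)}]
\item For every $\eps>0$, $W^\eps$ has a global minimizer in $K(u_0)$.
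\item Let $u_\eps$ be any global minimizer of $W^\eps$ and set
\[
\xi_\eps=\d_2\psi(u_\eps,\dot u_\eps),\qquad
\gamma_\eps=\d_1\psi(u_\eps,\dot u_\eps),\qquad
\eta^1_\eps=Au_\eps.
\]
Then $\xi_\eps\in W^{1,1}(0,T;X^*)$, and there is $\eta^2_\eps$ such
that $(u_\eps,\xi_\eps,\gamma_\eps,\eta^1_\eps,\eta^2_\eps)$ lies in
\[
\cU\times\cH\times L^1(0,T;H)\times L^2(0,T;X^*)\times L^r(0,T;H)
\]
and solves the Euler--Lagrange problem
\begin{gather}
-\eps\dot\xi_\eps+\xi_\eps+\eps\gamma_\eps+\eta^1_\eps+\eta^2_\eps=0
\quad\text{in }X^*,\ \text{a.e. in }(0,T),\label{eq:EL1}\\
\eta^2_\eps\in\partial\phi^2(u_\eps)\ \text{ a.e. in }(0,T),\qquad
u_\eps(0)=u_0,\qquad\eps\xi_\eps(T)=0.\label{eq:EL2}
\end{gather}
\item Let $\eps_k\to0$ and let $u_{\eps_k}$ be any global minimizers
of $W^{\eps_k}$. A subsequence of
$(u_{\eps_k},\xi_{\eps_k},\eta^1_{\eps_k},\eta^2_{\eps_k})$ converges
weakly in
\[
\cU\times\cH\times L^2(0,T;X^*)\times L^r(0,T;H)
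\]
to a strong solution $(u,\xi,\eta^1,\eta^2)$ of \eqref{eq:flow}. That
is, $u(0)=u_0$, $\eta^1=Au\in\cH$, and, a.e. in $(0,T)$,
\[
\xi+\eta^1+\eta^2=0\ \text{ in }H,\qquad\xi=\d_2\psi(u,\dot u),
\qquad\eta^2\in\partial\phi^2(u).
\]
\end{enumerate}
\end{theorem}

The product space in (iii) is reflexive, so weak and weak$*$
convergence coincide.

\section{Existence of solutions to the Euler--Lagrange problem}
\label{sec:EL}

Throughout this section $\eps>0$ is fixed.

\subsection{Minimization of $W^\eps$}

The constant curve $u_0$ belongs to $K(u_0)$. By \eqref{a:coerc} and
\eqref{a:psi}, a minimizing sequence $(u_n)$ is bounded in $\cU$. By
Lemma~\ref{lem:compact}, a subsequence converges weakly in $\cU$ and
strongly in $C([0,T];H)$ to some $u\in u_0+\cV$. Convexity in the rate
gives
\[
W^\eps(u_n)\ge\int_0^Te^{-t/\eps}
\big(\eps\psi(u_n,\dot u)+\phi(u_n)\big)\,\d t
+\eps\int_0^Te^{-t/\eps}
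\big(\d_2\psi(u_n,\dot u),\dot u_n-\dot u\big)\,\d t.
\]
The last integral tends to $0$ by \eqref{eq:cont}. Fatou's lemma
yields $\liminf_nW^\eps(u_n)\ge W^\eps(u)$, which proves
Theorem~\ref{thm}.(i).

\subsection{The Euler--Lagrange problem}

Let $u=u_\eps$ be any global minimizer and write $\xi=\xi_\eps$,
$\gamma=\gamma_\eps$. Since $u\in\cU$, we have $Au\in L^2(0,T;X^*)$
and, by \eqref{a:dpsi}, $\xi\in\cH$ and $\gamma\in L^1(0,T;H)$. On
$K(u_0)$, split $W^\eps=G+\Phi$ with
\[
\Phi(v)=\int_0^Te^{-t/\eps}\phi^2(v)\,\d t.
\]
By \eqref{eq:growth}, the convex functional $\Phi$ is bounded on
bounded subsets of $\cH$, hence continuous on $\cH$. For $v\in\cV$,
let
\[
\ell(v):=-\frac{\d}{\d s}G(u+sv)\Big|_{s=0}
=-\int_0^Te^{-t/\eps}\big(\eps(\xi,\dot v)+\eps(\gamma,v)
+\langle Au,v\rangle\big)\,\d t.
\]
We may differentiate under the integral sign: $u$ and $v$ are bounded
in $H$, so for $|s|\le1$ assumption \eqref{a:dpsi} bounds the
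$s$-derivative of $\psi(u+sv,\dot u+s\dot v)$ by a multiple of
$1+\|\dot u\|^2+\|\dot v\|^2\in L^1(0,T)$.

We now use the usual optimality condition for the sum of a
differentiable and a convex functional (cf.\ \cite[Ch.~II]{ET}). For
$s\in(0,1]$, minimality and convexity give
\[
G(u)-G(u+sv)\le\Phi(u+sv)-\Phi(u)\le s\big(\Phi(u+v)-\Phi(u)\big).
\]
Dividing by $s$ and letting $s\downarrow0$, we find
\begin{equation}\label{eq:ell}
\ell(v)\le\Phi(u+v)-\Phi(u)\qquad\forall v\in\cV.
\end{equation}
Thus the linear functional $\ell$ is bounded on
$\{v\in\cV:\|v\|_\cH\le1\}$. By the Riesz theorem there is
$\eta^2\in\cH$ with $\ell(v)=\int_0^Te^{-t/\eps}(\eta^2,v)\,\d t$. As
$\cV$ is dense in $\cH$ and $\Phi$ is continuous, \eqref{eq:ell}
extends to all $v\in\cH$. Choosing $v=\mathbf 1_Ez$ with $z\in H$ and
$E\subset(0,T)$ measurable gives \eqref{eq:local}. Hence
$\eta^2\in\partial\phi^2(u)$ a.e., and $\eta^2\in L^\infty(0,T;H)$ by
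\eqref{eq:growth}.

Equating the two expressions for $\ell(e^{t/\eps}v)$, we obtain
\begin{equation}\label{eq:weak}
\int_0^T\big(\eps(\xi,\dot v)
+\langle\xi+\eps\gamma+Au+\eta^2,v\rangle\big)\,\d t=0
\qquad\forall v\in\cV.
\end{equation}
Put $f=\xi+\eps\gamma+Au+\eta^2\in L^1(0,T;X^*)$ and take
$v(t)=\min\{t,s\}z$ with $s\in[0,T]$ and $z\in X$. By Fubini's
theorem, $\int_0^s\big(\eps\xi(t)+\int_t^Tf\big)\,\d t=0$ in $X^*$ for
every $s$. Therefore
\[
\eps\xi(t)=-\int_t^Tf(t')\,\d t'\quad\text{for a.e. }t\in(0,T).
\]
So $\xi\in W^{1,1}(0,T;X^*)$, $\eps\dot\xi=f$, and the continuous
representative of $\xi$ vanishes at $T$. This proves
Theorem~\ref{thm}.(ii) with $\eta^2_\eps=\eta^2$.

\section{The causal limit $\eps\to0$}\label{sec:causal}

\subsection{The energy inequality}

\begin{lemma}[Comparison with a delay]\label{lem:delay}
Every global minimizer $u$ of $W^\eps$ satisfies \eqref{eq:energy}.
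\end{lemma}

\begin{proof}
The map $t\mapsto\tau=\eps(1-e^{-t/\eps})$ is a smooth diffeomorphism
of $[0,T]$ onto an interval $[0,S]$, with
\[
\frac{\d\tau}{\d t}=e^{-t/\eps}=1-\frac\tau\eps=:a(\tau)>0.
\]
Writing $u(t)=w(\tau)$, we have $\dot u=aw'$ and
\[
W^\eps(u)=\int_0^S\big(\eps\psi(w,aw')+\phi(w)\big)\,\d\tau.
\]
For $h\in(0,S)$, define $u_h(t)=w(\max\{\tau-h,0\})$. Since
$w(0)=u_0\in X$, we have $u_h\in u_0+\cV=K(u_0)$. From $\psi(u_0,0)=0$
and $a(\tau+h)=a(\tau)-h/\eps$ we get
\[
W^\eps(u_h)=h\phi(u_0)+\int_0^{S-h}
\Big(\eps\psi\big(w,(a-h/\eps)w'\big)+\phi(w)\Big)\,\d\tau.
\]
In the inequality $W^\eps(u)\le W^\eps(u_h)$, cancel the finite term
$\int_0^{S-h}\phi(w)\,\d\tau$, drop the nonnegative dissipation on
$(S-h,S)$, and divide by $h$. This leaves
\[
\int_0^{S-h}\frac{\psi(w,aw')-\psi\big(w,(a-h/\eps)w'\big)}{h/\eps}
\,\d\tau+\frac1h\int_{S-h}^S\phi(w)\,\d\tau\le\phi(u_0).
\]
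The first integrand is nonnegative. Indeed, $a-h/\eps>0$ on
$(0,S-h)$, and $s\mapsto\psi(w,sw')$ is convex and minimal at $0$,
hence nondecreasing on $[0,\infty)$. Let $h\downarrow0$. Fatou's lemma
for the first term, and the lower semicontinuity of $\phi\circ w$ at
$S$ for the second, give
\[
\int_0^S\big(\d_2\psi(w,aw'),w'\big)\,\d\tau+\phi(w(S))\le\phi(u_0).
\]
Since $w'\,\d\tau=\dot u\,\d t$, this is \eqref{eq:energy}.
\end{proof}

\subsection{A priori estimates}

Let $\eps\le1$ and let $u_\eps$ be any global minimizer. By
\eqref{eq:energy} and \eqref{eq:psi},
$\|\dot u_\eps\|_\cH^2\le c_3\phi(u_0)$. As $u_\eps(0)=u_0$, it follows
that $\max_t\|u_\eps(t)\|\le c$. Then \eqref{a:dpsi} and
\eqref{eq:growth} give
\begin{equation}\label{eq:bounds}
\|u_\eps\|_{H^1(0,T;H)}+\|\xi_\eps\|_\cH+\|\gamma_\eps\|_{L^1(0,T;H)}
+\|\eta^2_\eps\|_{L^\infty(0,T;H)}\le c.
\end{equation}
The convexity of $\phi^1$, equation \eqref{eq:weak} with
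$v=u_\eps-u_0$, and \eqref{eq:bounds} yield
\begin{align*}
\int_0^T\big(\phi^1(u_\eps)-\phi^1(u_0)\big)\,\d t
&\le\int_0^T\langle Au_\eps,u_\eps-u_0\rangle\,\d t\\
&=-\int_0^T\big(\eps(\xi_\eps,\dot u_\eps)
+(\xi_\eps+\eps\gamma_\eps+\eta^2_\eps,u_\eps-u_0)\big)\,\d t\le c.
\end{align*}
Hence $\|u_\eps\|_{L^2(0,T;X)}\le c$ by \eqref{a:coerc}.

\subsection{Passage to the limit}

By these estimates and Lemma~\ref{lem:compact}, along a subsequence of
$\eps=\eps_k\to0$ we have
\begin{gather*}
u_\eps\wto u\ \text{ in }\cU,\qquad
u_\eps\to u\ \text{ in }C([0,T];H),\qquad
Au_\eps\wto Au\ \text{ in }L^2(0,T;X^*),\\
\xi_\eps\wto\xi\ \text{ in }\cH,\qquad
\eta^2_\eps\wto\eta^2\ \text{ in }L^r(0,T;H).
\end{gather*}
In particular, $u(0)=u_0$. For fixed $v\in\cV$, the two terms of
\eqref{eq:weak} carrying a factor $\eps$ tend to $0$ by
\eqref{eq:bounds}. As $\cV$ is dense in $L^2(0,T;X)$, we conclude that
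\begin{equation}\label{eq:limit}
\eta^1:=Au=-\xi-\eta^2\in\cH.
\end{equation}

\smallskip
{\it Step 1: Identification of $\eta^2$.} For $z\in H$ and measurable
$E\subset(0,T)$, the inequality
\[
\int_E(\eta^2_\eps,z)\,\d t\le
\int_E\big(\phi^2(u_\eps+z)-\phi^2(u_\eps)\big)\,\d t
\]
passes to the limit by Lemma~\ref{lem:growth} and dominated
convergence. This gives \eqref{eq:local}, so
$\eta^2\in\partial\phi^2(u)$ a.e.

\smallskip
{\it Step 2: Identification of $\xi$.} For a.e.\ $t$ we have
$u(t)\in X$ and $Au(t)\in H$, hence $Au(t)\in\partial\phi^1(u(t))$.
Adding the two subgradient inequalities and using \eqref{eq:limit}, we
get $-\xi\in\partial\phi(u)$ a.e. Lemma~\ref{lem:delay}, the lower
semicontinuity of $\phi$, and Lemma~\ref{lem:chain} now give
\[
\limsup_{\eps\to0}\int_0^T(\xi_\eps,\dot u_\eps)\,\d t
\le\phi(u_0)-\phi(u(T))\le\int_0^T(\xi,\dot u)\,\d t.
\]
Together with the monotonicity of $\d_2\psi(u_\eps,\cdot)$ and
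\eqref{eq:cont}, this implies that, for all $v\in\cH$,
\[
0\le\limsup_{\eps\to0}\int_0^T
\big(\xi_\eps-\d_2\psi(u_\eps,v),\dot u_\eps-v\big)\,\d t
\le\int_0^T\big(\xi-\d_2\psi(u,v),\dot u-v\big)\,\d t.
\]
Take $v=\dot u-sy$ with $y\in\cH$ and $s>0$, divide by $s$, and let
$s\downarrow0$. By \eqref{a:dpsi} and dominated convergence,
$\int_0^T(\xi-\d_2\psi(u,\dot u),y)\,\d t\ge0$ for every $y\in\cH$.
Thus $\xi=\d_2\psi(u,\dot u)$ a.e., and Theorem~\ref{thm} is
proved.\qed

\section{Application}\label{sec:app}

The model problem of \cite[Sec.~5]{ASV} is the nonlocal equation
\begin{equation}\label{eq:pde}
g(k*u)u_t-\Delta u+\beta(u)\ni0\quad\text{in }(0,T)\times\Omega,
\end{equation}
with homogeneous Dirichlet conditions and $u(0)=u_0\in H^1_0(\Omega)$.
Here $\Omega\subset\Rz^d$ is a bounded $C^{1,1}$ domain,
$k\in L^2(\Rz^d)$, $u$ is extended by zero in the convolution, and
$\inf g>0$. Further, $\beta=\partial\hat\beta$ for a convex
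$\hat\beta:\Rz\to[0,\infty)$, with $|b|\le c(1+|s|)$ and
$sb\ge s^2/c-c$ whenever $b\in\beta(s)$. In \cite{ASV} one assumes
$g\in C^{2,1}_{\rm loc}(\Rz)$. Let us check that $g\in C^1(\Rz)$ is
enough.

Take $H=L^2(\Omega)$, $X=H^1_0(\Omega)$, $A=-\Delta$, and
\[
\phi^2(u)=\int_\Omega\hat\beta(u)\,\d x,\qquad
\psi(u,v)=\frac12\int_\Omega g(k*u)\,v^2\,\d x.
\]
The elements of $\partial\phi^2(u)$ are the $L^2$ selections of
$\beta(u)$ \cite[Prop.~2.16]{Brezis}. For $b\in\beta(s)$ we have
$\hat\beta(2s)\ge sb\ge s^2/c-c$. Hence $b^2\le c(1+\hat\beta(s))$,
and (A1) holds with $r=2$. The linear map $u\mapsto k*u$ is bounded
from $H$ to $L^\infty(\Omega)$, and composition with $g$ is a $C^1$
map of $L^\infty(\Omega)$ into itself. Therefore $\psi\in C^1$, with
\begin{align*}
\|\d_1\psi(u,v)\|&\le\tfrac12\|k\|_{L^2}\|g'(k*u)\|_{L^\infty}\|v\|^2,\\
\|\d_2\psi(u,v)\|&\le\|g(k*u)\|_{L^\infty}\|v\|,
\end{align*}
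and (A2) follows. By Theorem~\ref{thm}, the WED minimizers converge
weakly in $\cU$, along a subsequence, to a strong solution $u$ of
\eqref{eq:pde}. Since $\Delta u\in\cH$, elliptic regularity gives
$u\in L^2(0,T;H^2(\Omega))$.

\end{document}
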